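\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}_N}
\newcommand{\Sp}{\mathbb{S}_N}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Composition operators on arbitrary Bergman-Orlicz spaces]
{Embeddings and composition operators for arbitrary weighted
Bergman-Orlicz spaces on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measures $\mu$ for which $A_\alpha^{\psi_1}(\B)$ embeds
boundedly, or compactly, into $L^{\psi_2}(\mu)$, with no assumption on the
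Orlicz functions $\psi_1$ and $\psi_2$. This describes the bounded and the
compact composition operators between any two weighted Bergman-Orlicz spaces,
and gives their norms and essential norms up to constants. For $N\geq2$, we
then determine exactly the Orlicz functions for which the boundedness of
composition operators can be tested on Carleson windows.
\end{abstract}

\subjclass[2020]{Primary: 47B33 - Secondary: 32A36; 46E30}
\keywords{Bergman-Orlicz space - Carleson measure - Composition operator}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

Let $\phi$ be a holomorphic self-map of the unit ball $\B$ of $\mathbb{C}^N$,
and let $C_\phi f=f\circ\phi$. On the Bergman spaces $A^p_\alpha(\B)$, the
boundedness and the compactness of $C_\phi$ are decided by the mass which the
pull-back measure of $\phi$ gives to Carleson windows. The Bergman-Orlicz
spaces $A^\psi_\alpha(\B)$ fill the gap between these spaces and $H^\infty$,
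and one may ask what replaces this test when $\psi$ is arbitrary. This is a
special case of a more general question: for which measures $\mu$ is the
embedding $A_\alpha^{\psi_1}(\B)\hookrightarrow L^{\psi_2}(\mu)$ bounded, or
compact?

On the disk, P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza
\cite{LLQR} found a necessary condition and a sufficient condition for each of
these two properties, and showed by examples that none of the four is a
characterization. S.~Charpentier \cite{Ch} carried these conditions over to
the ball. He stated that the necessary ones, which we call the \emph{window
conditions}, characterize bounded composition operators if $\psi$ satisfies
the uniform $\nabla_0$-Condition, and compact ones if $\psi$ satisfies the
$\nabla_0$-Condition. He also found that all composition operators are bounded
under the $\Delta^2$-Condition, and later proved the converse for $N\geq2$
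\cite{Ch2}. Characterizations of the embedding are known for functions of
moderate growth which are suitably ordered. We refer to Charpentier and
B.~Sehba \cite{CS} and Sehba \cite{Se1} when $\psi_2/\psi_1$ is
non-decreasing, and to Sehba \cite{Se2} for an extension of D.~Luecking's
embedding theorem with loss \cite{Lu}. To our knowledge, no characterization
was available for general Orlicz functions, even when $N=1$ and
$\psi_1=\psi_2$.

We give one here. Cut the ball into the usual cells $\Delta_i$ of bounded
hyperbolic size, of weighted volume comparable to $w_i$, and consider the series
\[
\Theta_\mu(A)=\sum_i\ \sup_{0\leq t\leq\psi_1^{-1}(1/w_i)}
\big(\mu(\Delta_i)\,\psi_2(At)-w_i\,\psi_1(t)\big).
\]
We prove that \emph{the embedding is bounded if and only if $\Theta_\mu(A)$ is
finite for some $A>0$, and compact if and only if it is finite for every
$A>0$} (Theorems \ref{bounded} and \ref{compact}). The difficulty lies in the
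necessity. Luecking's method, followed in \cite{Se2}, tests the embedding on
sums of kernels with random signs. When $\psi_1$ grows fast, the overlap of
kernels of different scales makes such sums too large. We keep the random
signs, but we add the kernels one scale at a time, and stop wherever the sum
has once exceeded a fixed height. The resulting estimates do not depend on the
Orlicz function.

This criterion also tells when windows are enough. For $N\geq2$, we show that
\emph{the window condition characterizes the bounded composition operators on
$A^\psi_\alpha(\B)$ if and only if $\psi$ satisfies an explicit condition
$\mathcal{B}$} (Theorem \ref{sharp}). Condition $\mathcal B$ holds in the
$\Delta_2$ and $\Delta^2$ classes, but it does not follow from the uniform
$\nabla_0$-Condition. Hence \cite[Theorem 3.1 (1)]{Ch} is not correct as
stated, and Theorem \ref{sharp} is its sharp replacement. For compactness, we
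weaken the $\nabla_0$-Condition, and we show that some assumption on $\psi$ is
needed if $N\geq2$, whereas none is needed on the disk \cite{LLQR,LQR}.

The rest of Section 1 fixes the notation. Section 2 contains the construction
of the test functions and the embedding theorems, and Section 3 deals with
composition operators. Statements of \cite{Ch} are numbered as in its arXiv
version of June 2010.

\subsection{Orlicz spaces - Notations}

\subsubsection{Definitions}

An Orlicz function is a continuous, strictly convex function
$\psi:\mathbb{R}_+\to\mathbb{R}_+$ with $\psi(0)=0$ and $\psi(x)/x\to\infty$
at infinity. We shall often use without comment that
\[
\psi(\lambda x)\geq\lambda\psi(x)\quad\text{and}\quad
\psi^{-1}(\lambda x)\leq\lambda\psi^{-1}(x)\qquad(\lambda\geq1).
\]
If $\mu$ is a finite positive measure, $L^\psi(\mu)$ is the space of functions
with finite Luxemburg norm
$\|f\|_{L^\psi(\mu)}=\inf\{C>0:\int\psi(|f|/C)\,d\mu\leq1\}$.

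\subsubsection{Classes of Orlicz functions}

The function $\psi$ satisfies the $\Delta_2$-Condition if
$\psi(2x)\leq C\psi(x)$, and the $\Delta^2$-Condition if
$\psi(x)^2\leq\psi(Cx)$, for some $C$ and all large $x$. It satisfies the
$\nabla_0$-Condition if, for every $A>1$, there is $B>1$ such that
\begin{equation}\label{nabla}
\frac{\psi(Ax)}{\psi(x)}\leq\frac{\psi(By)}{\psi(y)}
\end{equation}
for all large $x\leq y$. This condition is called uniform if one can take
$B=CA$ with $C$ independent of $A$. We need two further classes.

\begin{defn}\label{classes}
We say that $\psi$ satisfies Condition $\mathcal{B}$ if, for every $A>1$,
there are $B>1$ and $x_0>0$ such that
\begin{equation}\label{condB}
\frac{\psi(Ay)}{\psi(y)}\leq\frac{\psi(Bx)}{\psi(x)}
\quad\text{whenever }x_0\leq x\leq y\text{ and }\psi(y)\leq\psi(x)^2.
\end{equation}
We say that it satisfies Condition $\mathcal{K}$ if the same holds with the
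inequality of \eqref{nabla} in place of that of \eqref{condB}.
\end{defn}

Condition $\mathcal K$ is a local form of the $\nabla_0$-Condition, while
$\mathcal B$ goes in the opposite direction. The $\Delta_2$-Condition implies
$\mathcal B$, since the left-hand side of \eqref{condB} is then bounded and
the right-hand side is at least $B$. So does the $\Delta^2$-Condition, since
$\psi(y)\leq\psi(x)^2$ then forces $y\leq Cx$, and we can take $B=AC$.

\begin{lem}\label{exponent}
Conditions $\mathcal B$ and $\mathcal K$ are unchanged if $\psi(x)^2$ is
replaced by $\psi(x)^q$, for any fixed $q>1$.
\end{lem}

\begin{proof}
The conditions get stronger as $q$ increases, so it suffices to pass from $q$
to $q^2$. Let $x\leq y$ be large, with $\psi(y)\leq\psi(x)^{q^2}$, and define
$u\in[x,y]$ by $\psi(u)=\min(\psi(y),\psi(x)^q)$. Then $\psi(u)\leq\psi(x)^q$
and $\psi(y)\leq\psi(u)^q$. We apply the condition twice, to the pairs $(x,u)$
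and $(u,y)$.
\end{proof}

\subsection{Weighted Bergman-Orlicz spaces on $\B$}

For $\alpha>-1$, let $v_\alpha$ be the probability measure on $\B$ with
density proportional to $(1-|z|^2)^\alpha$. The space $A^\psi_\alpha(\B)$
consists of the holomorphic functions in $L^\psi(v_\alpha)$. We put
\[
d=N+1+\alpha,\qquad\rho(z,u)=|1-\langle z,u\rangle|,\qquad
S(\xi,h)=\{z\in\B:\rho(z,\xi)<h\},
\]
where $\xi$ belongs to the unit sphere $\Sp$. Recall that $\rho^{1/2}$
satisfies the triangle inequality on $\overline{\B}$, that
$\{\zeta\in\Sp:\rho(\zeta,\xi)<h\}$ has surface measure $\approx h^N$, and
that $v_\alpha(S(\xi,h))\approx h^d$, for $0<h\leq2$ (see \cite{Ru,Zhu}).
Unless otherwise stated, the constants in $\lesssim$ and $\approx$ depend only
on $N$ and $\alpha$.

\section{Embedding theorems for Bergman-Orlicz spaces}

For each $n\geq0$, choose a maximal family $(\xi_i)_{i\in I_n}$ in $\Sp$ such
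that $\rho(\xi_i,\xi_j)\geq2^{-n}$ for $i\neq j$. Then choose a Borel
partition $(Q_i)_{i\in I_n}$ of $\Sp$ such that $Q_i$ contains
$\{\rho(\cdot,\xi_i)<2^{-n-2}\}$ and is contained in
$\{\rho(\cdot,\xi_i)<2^{-n}\}$. For $i\in I_n$ we say that $i$ has generation
$n$, and we set
\[
h_i=2^{-n},\qquad w_i=h_i^d,\qquad
\Delta_i=\{r\zeta:\ h_i/2<1-r\leq h_i,\ \zeta\in Q_i\}.
\]
The origin is kept in only one of these cells. With $I$ the disjoint union of
the $I_n$, the cells $(\Delta_i)_{i\in I}$ form a partition of $\B$. We have
$v_\alpha(\Delta_i)\approx w_i$ and $\Delta_i\subset S(\xi_i,2h_i)$. Comparing
surface measures gives
\begin{equation}\label{count}
\#\{i\in I_n:\rho(z,\xi_i)\leq r\}\lesssim(2^nr)^N
\qquad(z\in\overline{\B},\ r\geq2^{-n}).
\end{equation}

Our first lemma is the maximal inequality of \cite{LLQR} and
\cite[Proposition 2.2]{Ch}.

\begin{lem}\label{maximal}
There is $C_*=C_*(N,\alpha)$ such that, for every Orlicz function $\psi$ and
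every holomorphic function $f$ on $\B$,
\[
\sum_{i\in I}w_i\,\psi\Big(\frac1{C_*}\sup_{\Delta_i}|f|\Big)
\leq\int_{\B}\psi(|f|)\,dv_\alpha.
\]
\end{lem}

\begin{proof}
By \cite[Lemma 2.24]{Zhu}, $|f(z)|$ is at most $C$ times the $v_\alpha$-mean
of $|f|$ on the Bergman ball $D(z,1)$, whose measure is $\approx(1-|z|)^d$.
Jensen's inequality gives
$w_i\psi(\sup_{\Delta_i}|f|/C)\lesssim\int_{\Delta_i^*}\psi(|f|)\,dv_\alpha$,
where $\Delta_i^*=\bigcup_{z\in\Delta_i}D(z,1)$. A point $u\in\Delta_i^*$
satisfies $1-|u|\approx h_i$ and $\rho(u,\xi_i)\lesssim h_i$, so these sets
have bounded overlap by \eqref{count}. We sum over $i$ and absorb the constant
by convexity.
\end{proof}

We are going to prove a converse to this lemma. Fix an integer $M>2d$ and put
\[
k_i(z)=\frac{h_i}{h_i+1-\langle z,\xi_i\rangle},\qquad K_i=k_i^M.
\]
These functions are holomorphic near $\overline{\B}$. Since
$\operatorname{Re}(1-\langle z,\xi_i\rangle)\geq0$ on $\overline{\B}$, we have
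$|k_i(z)|\approx h_i/(h_i+\rho(z,\xi_i))$ there. Moreover $|K_i|\geq3^{-M}$ on
$\Delta_i$.

\begin{lem}\label{kernels}
There is $C_0=C_0(N,\alpha)\geq1$ such that, for all $n\geq0$ and
$z\in\overline{\B}$:
\begin{enumerate}
\item $\int_{\B}|K_i|^{1/2}dv_\alpha\leq C_0w_i$ for every $i\in I$;
\item $\sum_{i\in I_n}|K_i(z)|\leq C_0$;
\item the sum of the $|K_i(z)|$, over all $i$ of generation greater than $n$
such that $\rho(z,\xi_i)>2^{-n}$, is at most $C_0$;
\item if $\zeta\in\Sp$ and $\rho(z,\zeta)\leq2^{1-n}$, then
$\sum_{m\leq n}\sum_{i\in I_m}|K_i(z)-K_i(\zeta)|\leq C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we split $\B$ according to the dyadic size of $\rho(\cdot,\xi_i)/h_i$
and use $M/2>d$. The same splitting, together with \eqref{count}, gives
\[
\sum_{i\in I_m,\ \rho(z,\xi_i)>r}|K_i(z)|
\lesssim\sum_{l\geq0}(2^{m+l}r)^{N-M}\lesssim(2^mr)^{N-M}\qquad(r\geq2^{-m}).
\]
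Taking $r=2^{-m}$ and using \eqref{count} for the remaining terms yields (2).
Taking $r=2^{-n}$ and summing over $m>n$ yields (3).

For (4), let $i\in I_m$ with $m\leq n$, and put $X=h_i+\rho(\zeta,\xi_i)$. The
triangle inequality shows that $X\approx h_i+\rho(z,\xi_i)$, so
$|k_i(z)|\approx|k_i(\zeta)|\approx h_i/X$. As $|a-b|^2\leq2\rho(a,b)$ on
$\overline{\B}$, we have
\[
|\langle z-\zeta,\xi_i\rangle|\leq\rho(z,\zeta)+|z-\zeta|\,|\xi_i-\zeta|
\lesssim(2^{-n}X)^{1/2}.
\]
Hence $|k_i(z)-k_i(\zeta)|\lesssim h_i(2^{-n}X)^{1/2}X^{-2}
\lesssim2^{(m-n)/2}|k_i(z)|$, and so
$|K_i(z)-K_i(\zeta)|\lesssim2^{(m-n)/2}|K_i(z)|$. We conclude by (2).
\end{proof}

The next lemma is the key step. Here a \emph{random function} is a bounded
holomorphic function on $\B$ which depends on finitely many independent
symmetric signs. The use of signs comes from \cite{Lu}. Adding peak functions
scale after scale is familiar from the constructions of inner functions in the
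ball (see \cite{Ru2}).

\begin{lem}\label{stopping}
There is $c_0=c_0(N,\alpha)>0$ with the following property. For every finite
set $J\subset I$, there is a random function $g$ with $\E g=0$ such that
$|g|\leq\min\big(1,\sum_{i\in J}|K_i|\big)$ for every choice of the signs, and
\[
\E|g(z)|\geq c_0\qquad\text{for every }z\in\bigcup_{i\in J}\Delta_i.
\]
\end{lem}

\begin{proof}
Let $(\varepsilon_i)_{i\in J}$ be independent signs, and let $T=C_0+1$. We
define functions $f_n$ inductively, starting from $f_{-1}=0$. An index
$i\in J\cap I_n$ is called \emph{active} if $|f_m(\xi_i)|\leq T$ for all
$m<n$, and we put
\[
f_n=f_{n-1}+\sum_{i\in J\cap I_n\text{ active}}\varepsilon_iK_i.
\]
Whether $i\in J\cap I_n$ is active depends only on the signs of earlier
generations. Thus $(f_n(z))_n$ is a martingale of mean zero. It is eventually
constant, and we call $f(z)$ its final value. By Lemma \ref{kernels} (2) and
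(4), we have $|f_n-f_{n-1}|\leq C_0$ and
\begin{equation}\label{osc}
|f_n(z)-f_n(\zeta)|\leq C_0\qquad
\text{if }\zeta\in\Sp\text{ and }\rho(z,\zeta)\leq2^{1-n}.
\end{equation}

We first show that $|f|\leq T+3C_0$. Fix the signs and a point $z$. We may
assume that there is a first $n$ with $|f_n(z)|>T+C_0$, and then
$|f_n(z)|\leq T+2C_0$. If $i$ is an active index of generation greater than
$n$, then $|f_n(\xi_i)|\leq T$, so \eqref{osc} forces $\rho(z,\xi_i)>2^{1-n}$.
Lemma \ref{kernels} (3) now gives $|f(z)-f_n(z)|\leq C_0$, and the bound
follows.

Next, fix $i\in J\cap I_n$ and $z\in\Delta_i$. Let $\tau$ be the least $m<n$
with $|f_m(\xi_i)|>T$, and let $\tau=n$ if there is none. This is a bounded
stopping time, so $\E|f(z)|\geq\E|f_\tau(z)|$. If $\tau<n$, then
$|f_\tau(z)|\geq T-C_0=1$ by \eqref{osc}, because $\rho(z,\xi_i)<2^{1-n}$. If
$\tau=n$, then $i$ is active and $f_n(z)=U+\varepsilon_iK_i(z)$, where neither
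$U$ nor the event $\{\tau=n\}$ depends on $\varepsilon_i$. The average of
$|f_n(z)|$ over $\varepsilon_i$ is then at least $|K_i(z)|\geq3^{-M}$.
Therefore $\E|f(z)|\geq3^{-M}$, and $g=f/(T+3C_0)$ has all the required
properties.
\end{proof}

\begin{thm}\label{majorant}
There is $C_1=C_1(N,\alpha)$ with the following property. For every finitely
supported family $(c_i)_{i\in I}$ of non-negative numbers, there is a random
function $F$ such that $\E|F(z)|\geq c_i$ for all $i\in I$ and $z\in\Delta_i$,
and such that
\[
\int_{\B}\psi\Big(\frac{|F|}{C_1}\Big)dv_\alpha\leq\sum_{i\in I}w_i\psi(c_i)
\]
for every choice of the signs and every Orlicz function $\psi$.
\end{thm}

\begin{proof}
For $l\in\mathbb Z$, let $J_l=\{i:2^l\leq c_i<2^{l+1}\}$. Lemma \ref{stopping}
provides independent random functions $g_l$ attached to these sets, and only
finitely many of them are non-zero. Put $F=(2/c_0)\sum_l2^lg_l$. Since the
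$g_l$ are independent with mean zero, for $i\in J_l$ and $z\in\Delta_i$ we
have
\[
\E|F(z)|\geq(2/c_0)\,2^l\,\E|g_l(z)|\geq c_i.
\]
Now let $m=\max_l2^l|g_l|^{1/2}$. As $|g_l|\leq1$, we have
$2^l|g_l|\leq\min(2^l,m^22^{-l})$, so that $\sum_l2^l|g_l|\leq4m$. On the
other hand, by convexity,
\[
\psi(m)\leq\sum_l\psi(2^l)|g_l|^{1/2}\leq\sum_{i}\psi(c_i)|K_i|^{1/2}.
\]
We integrate, use Lemma \ref{kernels} (1), and take $C_1=8C_0/c_0$.
\end{proof}

\subsection{The canonical embedding
$A_\alpha^{\psi_1}(\B)\hookrightarrow L^{\psi_2}(\mu)$}

Let $\mu$ be a finite positive Borel measure on $\B$, and let $\psi_1,\psi_2$
be Orlicz functions. We write $j_\mu$ for the embedding, and we set
$\mu_i=\mu(\Delta_i)$, $t_i=\psi_1^{-1}(1/w_i)$ and
\[
\theta_i(A)=\sup_{0\leq t\leq t_i}\big(\mu_i\psi_2(At)-w_i\psi_1(t)\big),
\qquad\Theta_\mu(A)=\sum_{i\in I}\theta_i(A).
\]
Each $\theta_i(A)$ is finite and non-negative. By convexity,
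$\Theta_\mu(\varepsilon A)\leq\varepsilon\,\Theta_\mu(A)$ for
$0<\varepsilon\leq1$.

\begin{thm}\label{bounded}
Let $N\geq1$, $\alpha>-1$, and let $\psi_1,\psi_2$ be any Orlicz functions.
The embedding $j_\mu:A_\alpha^{\psi_1}(\B)\hookrightarrow L^{\psi_2}(\mu)$
holds and is bounded if and only if $\Theta_\mu(A)<\infty$ for some $A>0$.
Moreover
\[
\|j_\mu\|\approx\|j_\mu|_{H^\infty}\|\approx
\inf\{\lambda>0:\Theta_\mu(1/\lambda)\leq1\},
\]
where $H^\infty$ carries the norm of $A_\alpha^{\psi_1}(\B)$, and the
constants depend only on $N$ and $\alpha$.
\end{thm}

\begin{proof}
Assume that $\Theta_\mu(1/\lambda)\leq1$, and let $f$ be in the unit ball of
$A_\alpha^{\psi_1}(\B)$. By Lemma \ref{maximal}, the numbers
$c_i=\sup_{\Delta_i}|f|/C_*$ satisfy $\sum w_i\psi_1(c_i)\leq1$. In particular
$c_i\leq t_i$, so
\[
\int_{\B}\psi_2\Big(\frac{|f|}{C_*\lambda}\Big)d\mu
\leq\sum_i\mu_i\psi_2(c_i/\lambda)
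\leq\sum_i\big(\theta_i(1/\lambda)+w_i\psi_1(c_i)\big)\leq2.
\]
Thus $\|j_\mu\|\leq2C_*\lambda$.

Conversely, let $\lambda>C_1\|j_\mu|_{H^\infty}\|$. We claim that, for
finitely supported families of non-negative numbers,
\begin{equation}\label{discrete}
\sum_iw_i\psi_1(c_i)\leq1\quad\Longrightarrow\quad
\sum_i\mu_i\psi_2(c_i/\lambda)\leq1.
\end{equation}
Indeed, the function $F$ of Theorem \ref{majorant} then has norm at most
$C_1$, so $\int\psi_2(|F|/\lambda)\,d\mu\leq1$ for every choice of the signs.
Taking expectations and applying Jensen's inequality gives \eqref{discrete}.

We finish with an argument of the kind used for inclusions between sequence
spaces (compare \cite{Sh}). Let $J$ be finite, and let $c_i\in[0,t_i]$,
$i\in J$, satisfy
\[
b_i:=w_i\psi_1(c_i)\leq\mu_i\psi_2\big(c_i/(2\lambda)\big).
\]
Then $2b_i\leq\mu_i\psi_2(c_i/\lambda)$. By \eqref{discrete}, any partial sum
of the $b_i$ which is at most $1$ is in fact at most $1/2$. This applies to
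each single $b_i$, since $c_i\leq t_i$. Adding the terms one by one, we get
$\sum_Jb_i\leq1/2$. So \eqref{discrete} applies to the whole family, and
$\sum_J\mu_i\psi_2(c_i/(2\lambda))\leq1/2$. Taking the supremum over $J$ and
the $c_i$ yields $\Theta_\mu(1/(2\lambda))\leq1/2$.
\end{proof}

\begin{rem}
Let $\psi_1(t)=t^p$ and $\psi_2(t)=t^q$. Then
$\theta_i(A)=\sup_{0\leq s\leq1}(a_is^q-s^p)$ with $a_i=A^q\mu_iw_i^{-q/p}$.
For $p\leq q$ this equals $(a_i-1)_+$, and we recover the Carleson condition
$\mu_i=O(w_i^{q/p})$. For $q<p$, the series converges if and only if
$\sum w_i(\mu_i/w_i)^{p/(p-q)}<\infty$, which is Luecking's condition.
\end{rem}

\begin{rem}
The boundedness criterion extends to non-convex growth functions, provided
that the $\tilde\psi_j(t)=\psi_j(t^m)$ are Orlicz functions for some integer
$m$. Indeed, the series for $(\psi_1,\psi_2)$ at $A^m$ is the series for
$(\tilde\psi_1,\tilde\psi_2)$ at $A$. Sufficiency follows as above, because
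\cite[Lemma 2.24]{Zhu}, and hence Lemma \ref{maximal}, also holds for
$|f|^{1/m}$. For necessity, testing on $m$-th powers shows that
$A^{\tilde\psi_1}_\alpha(\B)$ embeds boundedly into $L^{\tilde\psi_2}(\mu)$.
\end{rem}

\subsection{Compactness of the canonical embedding
$A_\alpha^{\psi_1}(\B)\hookrightarrow L^{\psi_2}(\mu)$}

We denote by $\|\cdot\|_e$ the distance to the compact operators.

\begin{thm}\label{compact}
Let $\psi_1,\psi_2$ be any Orlicz functions. If $j_\mu$ is bounded, then
\[
\|j_\mu\|_e\approx\inf\{\lambda>0:\Theta_\mu(1/\lambda)<\infty\}.
\]
In particular, $A_\alpha^{\psi_1}(\B)$ embeds compactly into $L^{\psi_2}(\mu)$
if and only if $\Theta_\mu(A)<\infty$ for every $A>0$.
\end{thm}

\begin{proof}
Let $\nu_n$ be the restriction of $\mu$ to $\{|z|\geq1-2^{-n}\}$, and let
$L=\lim_n\|j_{\nu_n}\|$, which is a non-increasing limit. The series
$\Theta_{\nu_n}$ is the part of $\Theta_\mu$ made of the generations at least
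$n$. By Theorem \ref{bounded}, $L$ is therefore comparable to the infimum in
the statement. It remains to see that $\|j_\mu\|_e\approx L$.

For $r<1$, the dilation $V_rf(z)=f(rz)$ is a contraction of
$A_\alpha^{\psi_1}(\B)$ by subharmonicity, and it is compact by Montel's
theorem. As $r\to1$, $f-V_rf$ tends to $0$ uniformly on compact sets, and
uniformly for $f$ in the unit ball. Hence
$\limsup_{r\to1}\|j_\mu-j_\mu V_r\|\leq2\|j_{\nu_n}\|$ for every $n$, and
$\|j_\mu\|_e\leq2L$.

Conversely, Theorem \ref{bounded} gives functions $f_n\in H^\infty$ in the
unit ball of $A_\alpha^{\psi_1}(\B)$ with
$\|f_n\|_{L^{\psi_2}(\nu_n)}\geq cL$, where $c=c(N,\alpha)>0$. For fixed $m$,
we have $\|f_m\|_{L^{\psi_2}(\nu_n)}\to0$ as $n\to\infty$, because $f_m$ is
bounded and $\nu_n(\B)\to0$. So
$\liminf_n\|f_n-f_m\|_{L^{\psi_2}(\mu)}\geq cL$. If $K$ is a compact operator,
we pass to a subsequence along which $Kf_n$ converges. Testing $j_\mu-K$ on
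$f_n-f_m$, and letting $n$ and then $m$ tend to infinity, we obtain
$2\|j_\mu-K\|\geq cL$.
\end{proof}

\section{Application to composition operators on weighted Bergman-Orlicz
spaces}

For a holomorphic map $\phi:\B\to\B$ and $\beta>-1$, we put
$\mu_\phi^\beta(E)=v_\beta(\phi^{-1}(E))$.

\begin{thm}\label{comp}
Let $N\geq1$ and $\alpha,\beta>-1$. Let $\psi_1,\psi_2$ be any Orlicz
functions, let $\phi:\B\to\B$ be holomorphic, and let $\mu=\mu_\phi^\beta$.
Consider $C_\phi:A^{\psi_1}_\alpha(\B)\to A^{\psi_2}_\beta(\B)$.
\begin{enumerate}
\item $C_\phi$ is bounded if and only if $\Theta_\mu(A)<\infty$ for some
$A>0$. In that case
\[
\|C_\phi\|\approx\inf\{\lambda:\Theta_\mu(1/\lambda)\leq1\},\qquad
\|C_\phi\|_e\approx\inf\{\lambda:\Theta_\mu(1/\lambda)<\infty\}.
\]
\item $C_\phi$ is compact if and only if $\Theta_\mu(A)<\infty$ for every
$A>0$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\|C_\phi f\|_{A^{\psi_2}_\beta}=\|f\|_{L^{\psi_2}(\mu)}$. So Theorem
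\ref{bounded} applies, and the proof of Theorem \ref{compact} holds word for
word with $C_\phi$ in place of $j_\mu$.
\end{proof}

From now on $\psi_1=\psi_2=\psi$ and $\beta=\alpha$. Following \cite{Ch}, we
call $\mu$ a \emph{$(\psi,\alpha)$-Bergman-Carleson measure} if
\begin{equation}\label{window}
\sup_{\xi\in\Sp}\mu(S(\xi,h))=
O_{h\to0}\Big(\frac1{\psi(a\psi^{-1}(h^{-d}))}\Big)
\end{equation}
for some $a>0$, and a \emph{vanishing} one if \eqref{window} holds for every
$a>0$. In the latter case $O$ may be replaced by $o$, by convexity. Neither
notion changes if $S(\xi,h)$ is replaced by $S(\xi,Ch)$ for a fixed $C>0$.

These window conditions are necessary for boundedness and for compactness
respectively \cite[Theorems 2.5 (1) and 2.9 (1)]{Ch}. This can also be read
off the series. The cells which meet $S(\xi,h)$ satisfy $h_i<2h$, and
$\sum w_i\lesssim h^d$ over these cells by \eqref{count}. Taking
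$t=\psi^{-1}((2h)^{-d})$ in their terms gives
$\mu(S(\xi,h))\psi(At)\leq C+\Theta_\mu(A)$.

To decide when they are sufficient, we need symbols whose pull-back measure
has a prescribed density at prescribed scales. We obtain them by perturbing a
square root of the classical bounded function $z_1^2/(1-z_2^2)$.

\begin{prop}\label{symbols}
Let $N\geq2$. Let $\eta_k\in(0,1)$ tend to $0$, let
$0<D_k\leq\eta_k^{-1/4}$, and put
\[
P(h)=\sup\{D_k(\eta_k/h)^{1/4}:\eta_k\leq h\}.
\]
There are a holomorphic map $\phi:\B\to\B$ and a constant $C\geq2$ such that
$\mu=\mu^\alpha_\phi$ has the following properties.
\begin{enumerate}
\item $\mu(S(\xi,h/C))\leq Ch^dP(h)$ for all $\xi\in\Sp$ and $0<h<1$.
\item For every Orlicz function $\psi$, all $A>0$, all $k$ and all
$0\leq t\leq\psi^{-1}(\eta_k^{-d})$,
\[
\sum_{h_i\leq\eta_k}\theta_i(A)\geq
\eta_k^{d-1}\big(C^{-1}D_k\psi(At)-C\psi(t)\big).
\]
\end{enumerate}
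\end{prop}

\begin{proof}
Define $s_k>0$ by $e^{-2ds_k}=\eta_k^{1/2}D_k$, and put
\[
\omega(s)=\min\Big(1,\ \inf_k\eta_ke^{8d|s-s_k|}\Big)\qquad(s\in\mathbb R).
\]
Since $\eta_ke^{8ds_k}\geq1$, we have $\omega(s)\geq e^{-8d|s|}>0$. Moreover
$\log\omega$ is $8d$-Lipschitz. The function
\[
G(\tau)=\varepsilon\int_{\mathbb R}\omega(u)e^{-(\tau-u)^2}du
\]
is entire and real on $\mathbb R$. The Lipschitz bound shows that, for
$\tau=s+iy$ with $|y|\leq1$, we have $G(s)\approx\varepsilon\omega(s)$ and
$|G(\tau)|+|G''(\tau)|\lesssim\varepsilon\omega(s)$. We fix $\varepsilon>0$ so
small that the last sum is at most $\omega(s)/8$. As $G'(s)$ is real, Taylor's
formula gives $\operatorname{Re}G(\tau)\geq G(s)-y^2/16$.

The map $\tanh$ sends the strip $\{|y|<\pi/4\}$ conformally onto the unit disk
$\mathbb D$. For $z\in\B$, we write $z_2=\tanh\tau$ and
$z_1=\zeta\sqrt{1-|z_2|^2}$, with $\zeta\in\mathbb D$. We define
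\[
\phi=(\phi_1,0,\dots,0),\qquad\phi_1(z)=z_1\,e^{-G(\tau)}\cosh\tau.
\]
Since $1-|z_2|^2=|\cosh\tau|^{-2}\cos2y$, we have
\[
|\phi_1(z)|=|\zeta|e^{-\delta},\qquad
\delta=-\tfrac12\log\cos2y+\operatorname{Re}G(\tau).
\]
Using $-\frac12\log\cos2y\geq y^2$, we obtain constants $c',C'>0$ such that
\begin{equation}\label{delta}
\delta\geq c'(\omega(s)+y^2),\qquad\text{and}\qquad
\delta\leq\omega(s)/8+C'y^2\ \text{ if }|y|\leq\pi/8.
\end{equation}
In particular $\phi$ maps $\B$ into itself. After integrating out
$z_3,\dots,z_N$, we find that the image of $v_\alpha$ in the variables
$(\zeta,s,y)$ has density proportional to
\begin{equation}\label{density}
(1-|\zeta|^2)^{d-3}(\cos2y)^{d-2}|\cosh\tau|^{-2d}.
\end{equation}
Note that $d>2$ and that $|\cosh\tau|\approx e^{|s|}$ on the strip.

1) If $C$ is large and $|\phi_1|>1-h/C$, then \eqref{delta} gives
$|\zeta|>1-h$, $y^2<h$ and $\omega(s)<h$. The last inequality provides $k$
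with $\eta_ke^{8d|s-s_k|}<h$. Then $\eta_k\leq h$ and
\[
e^{-2d|s|}\leq e^{-2ds_k}(h/\eta_k)^{1/4}
=h^{1/2}D_k(\eta_k/h)^{1/4}\leq h^{1/2}P(h).
\]
The integral of $e^{-2d|s|}$ over $\{e^{-2d|s|}\leq p\}$ is at most $p/d$. So
\eqref{density} yields
\[
\mu\{|z|>1-h/C\}\lesssim h^{d-2}\cdot h^{1/2}\cdot h^{1/2}P(h)=h^{d-1}P(h).
\]
The measure $\mu$ is carried by the disk $\mathbb D\times\{0\}$. It is
invariant under the rotations of this disk, because
$\phi_1(e^{i\vartheta}z_1,z_2,\dots)=e^{i\vartheta}\phi_1(z)$. The trace of
$S(\xi,h/C)$ on the disk lies in $\{|z|>1-h/C\}$ and in a sector of angle
$\lesssim h$. This proves (1).

2) Suppose that $|s-s_k|\leq1/(16d)$, that $|y|\leq c\sqrt{\eta_k}$ with $c$
small, and that $|\zeta|>1-\eta_k/8$. Then $\omega(s)\leq2\eta_k$, so
$\delta\leq3\eta_k/8$ and $|\phi_1|>1-\eta_k/2$. By \eqref{density},
\[
\mu\{|z|>1-\eta_k/2\}\gtrsim\eta_k^{d-2}\,\eta_k^{1/2}\,e^{-2ds_k}
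=\eta_k^{d-1}D_k.
\]
This mass is carried by the cells with $h_i\leq\eta_k$ which meet
$\mathbb D\times\{0\}$. Covering the circle by arcs of length $2^{-n}$ and
using \eqref{count}, we see that $\lesssim2^n$ cells of generation $n$ meet
this disk. Hence $\sum w_i\lesssim\eta_k^{d-1}$ over the cells in question.
For each of them $t\leq t_i$, so $\theta_i(A)\geq\mu_i\psi(At)-w_i\psi(t)$.
Summing gives (2).
\end{proof}

\begin{thm}\label{sharp}
Let $N\geq2$, $\alpha>-1$, and let $\psi$ be an Orlicz function. The following
assertions are equivalent.
\begin{enumerate}
\item For every holomorphic $\phi:\B\to\B$, the operator $C_\phi$ is bounded
on $A^\psi_\alpha(\B)$ if and only if $\mu_\phi^\alpha$ is a
$(\psi,\alpha)$-Bergman-Carleson measure.
\item $\psi$ satisfies Condition $\mathcal B$.
\end{enumerate}
\end{thm}

\begin{proof}
(2)$\,\Rightarrow\,$(1) Assume that $\mu=\mu^\alpha_\phi$ satisfies
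\eqref{window}. Since $\Delta_i\subset S(\xi_i,2h_i)$, there is $A>1$ such
that $\mu_i\leq1/\psi(t_i/A)$ for all but finitely many $i$. Fix
$q>d/(1+\alpha)$. Let $B\geq A$ and $x_0$ be given by Condition $\mathcal B$
with exponent $q$ (Lemma \ref{exponent}). For all but finitely many $i$, the
number $y=t_i/A$ satisfies
\[
\psi(y)\geq\psi(x_0)^q\qquad\text{and}\qquad\mu_i/w_i\leq\psi(Ay)/\psi(y).
\]
Let $0\leq t\leq t_i$ and $x=t/B\leq y$. If $\psi(x)^q\geq\psi(y)$, then
$x\geq x_0$, and Condition $\mathcal B$ gives $\mu_i\psi(x)\leq w_i\psi(t)$.
Otherwise $\mu_i\psi(x)\leq\mu_i\psi(y)^{1/q}\leq\mu_ih_i^{-d/q}$. Thus
$\theta_i(1/B)\leq\mu_ih_i^{-d/q}$. By the Schwarz lemma,
$1-|\phi(z)|\geq c_\phi(1-|z|)$ for some $c_\phi>0$, so that
\begin{equation}\label{schwarz}
\sum_i\mu_ih_i^{-d/q}\leq\int_{\B}(1-|\phi|)^{-d/q}\,dv_\alpha<\infty.
\end{equation}
Hence $\Theta_\mu(1/B)<\infty$, and $C_\phi$ is bounded.

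(1)$\,\Rightarrow\,$(2) Assume that $\mathcal B$ fails, and let
$q=\sqrt{d/(d-1)}$. By Lemma \ref{exponent}, there are $A>1$ and numbers
$k\leq x_k\leq y_k$ such that
\[
\psi(y_k)\leq\psi(x_k)^q\qquad\text{and}\qquad
\frac{\psi(Ay_k)}{\psi(y_k)}>\frac{\psi(Akx_k)}{\psi(x_k)}.
\]
In particular $kx_k<y_k$. We keep only the $k$ with $\psi(k)>1$, and we put
\[
R_k=\min\Big(\frac{\psi(Ay_k)}{\psi(y_k)},\ \psi(y_k)^{q-1}\Big),\qquad
\eta_k^{-d}=R_k\psi(y_k),\qquad D_k=R_k^{1/(4d)}.
\]
We have $\psi(kx_k)/\psi(x_k)\leq\psi(y_k)^{1-1/q}\leq\psi(y_k)^{q-1}$ and
$\eta_k^{-d}\leq\psi(x_k)^{q^2}$. Therefore
\begin{equation}\label{choice}
k\leq\frac{\psi(kx_k)}{\psi(x_k)}\leq R_k\qquad\text{and}\qquad
\eta_k^{d-1}\psi(x_k)\geq1.
\end{equation}
Also $\eta_k\to0$ and $D_k\leq\eta_k^{-1/4}$. Let $\phi$ and $\mu$ be given by
Proposition \ref{symbols}.

We check that $\mu$ satisfies \eqref{window}. Let $u=\psi^{-1}(h^{-d})$. If
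$\eta_k\leq h$, then $\psi(u)\leq\eta_k^{-d}\leq\psi(Ay_k)$, so
$\psi(u/A)\leq\psi(y_k)=\eta_k^{-d}/R_k$. As $\min(1,X)\leq X^{1/(4d)}$, we
get
\[
h^d\psi(u/A)\leq\min\Big(1,\frac{(h/\eta_k)^d}{R_k}\Big)
\leq\frac{(h/\eta_k)^{1/4}}{D_k}.
\]
Hence $h^dP(h)\leq1/\psi(u/A)$, and \eqref{window} follows from Proposition
\ref{symbols} (1).

We now show that $C_\phi$ is unbounded. Fix an integer $m\geq8d$, and let
$b_k=k^{1/m}$. By \eqref{choice}, the product of the $m$ ratios
$\psi(b_k^{j+1}x_k)/\psi(b_k^jx_k)$, $0\leq j<m$, is at most $R_k$. So there
is $t\in[x_k,kx_k]$ with
\[
\psi(t)\leq R_k^{1/m}\psi(t/b_k)\leq D_k^{1/2}\psi(t/b_k),
\]
and we have $t\leq y_k\leq\psi^{-1}(\eta_k^{-d})$. Let $a>0$. For large $k$ we
have $a\geq1/b_k$ and $D_k^{1/2}\geq C^2$. Proposition \ref{symbols} (2) and
\eqref{choice} then give
\[
\Theta_\mu(a)\geq\eta_k^{d-1}\psi(t)\big(C^{-1}D_k^{1/2}-C\big)
\geq C^{-1}D_k^{1/2}-C.
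\]
Since $D_k\to\infty$, we get $\Theta_\mu(a)=\infty$ for every $a>0$. By
Theorem \ref{comp}, $C_\phi$ is unbounded.
\end{proof}

\begin{cor}\label{counter}
There is an Orlicz function $\psi$ satisfying the uniform $\nabla_0$-Condition
with the following property. For all $N\geq2$ and $\alpha>-1$, there is a
symbol $\phi$ such that $\mu_\phi^\alpha$ is a
$(\psi,\alpha)$-Bergman-Carleson measure and $C_\phi$ is unbounded on
$A^\psi_\alpha(\B)$.
\end{cor}

\begin{proof}
Let $\kappa$ be the continuous function equal to $2s$ for $s\leq1$, and affine
with slope $(k+2)!$ on $[k^2,(k+1)^2]$ for each $k\geq1$. Then
$\psi(x)=\exp\kappa(\log x)$ is an Orlicz function. As $\kappa$ is convex,
\eqref{nabla} holds with $B=A$. Given $B>1$, take $y=e^{k^2}$ and $x=y/B$. For
large $k$, we have
\[
\frac{\psi(Bx)}{\psi(x)}=B^{(k+1)!}<e^{(k+2)!}=\frac{\psi(ey)}{\psi(y)}.
\]
Moreover $\log\psi(x)\geq(k+1)!\,(2k-1-\log B)\geq(k+1)!\log B$, which means
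that $\psi(y)\leq\psi(x)^2$. So $\mathcal B$ fails for $A=e$, and Theorem
\ref{sharp} applies.
\end{proof}

\begin{rem}
Corollary \ref{counter} contradicts \cite[Theorem 3.1 (1)]{Ch}. That statement
rests on the Claim in the proof of \cite[Theorem 2.5 (3)]{Ch}, which requires
a lower bound for a quotient that concavity only bounds from above. For
measures which are not required to be pull-back measures, the insufficiency of
\eqref{window} was already observed, with $\psi(x)=e^x-1$, in
\cite[Section 2.1, Example 2]{LLQR}.

The boundedness of all composition operators under the $\Delta^2$-Condition
\cite[Theorem 3.7]{Ch} is not affected. It was proved again in \cite{Ch2}, and
it also follows from Theorem \ref{comp}. Indeed, for $a$ small enough, this
condition gives $\psi(at_i)\leq h_i^{-d/q}$ for all but finitely many $i$, and
we conclude by \eqref{schwarz}.
\end{rem}

We end with compactness. The first point below relaxes the hypothesis of
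\cite[Theorem 3.1 (2)]{Ch}. The second one shows that
\cite[Theorem 4.2]{LQR}, according to which the vanishing window condition
characterizes compactness on the disk for every $\psi$, has no analogue in
higher dimension. We do not determine the exact class of Orlicz functions
here.

\begin{thm}
Let $\alpha>-1$.
\begin{enumerate}
\item If $\psi$ satisfies Condition $\mathcal K$, then $C_\phi$ is compact on
$A^\psi_\alpha(\B)$ if and only if $\mu^\alpha_\phi$ is a vanishing
$(\psi,\alpha)$-Bergman-Carleson measure.
\item If $N\geq2$, there are an Orlicz function $\psi$ and a symbol $\phi$
such that $\mu^\alpha_\phi$ is a vanishing $(\psi,\alpha)$-Bergman-Carleson
measure, while $C_\phi$ is not compact on $A^\psi_\alpha(\B)$.
\end{enumerate}
\end{thm}

\begin{proof}
1) Only the sufficiency has to be proved. Fix $A>1$ and $q>d/(1+\alpha)$, and
let $B$ be given by Condition $\mathcal K$ with exponent $q$. For all but
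finitely many $i$, we have $\mu_i/w_i\leq\psi(t_i)/\psi(Bt_i)$. Hence, again
with finitely many exceptions, $\mu_i\psi(At)\leq w_i\psi(t)$ for
$t_i^*\leq t\leq t_i$, where $t_i^*=\psi^{-1}(w_i^{-1/q})$. For $t\leq t_i^*$,
we get $\mu_i\psi(At)\leq\mu_i\psi(At_i^*)\leq w_i^{1-1/q}$. So
$\theta_i(A)\leq w_i^{1-1/q}$. This is summable, because
$\#I_n\lesssim2^{nN}$ and $d(1-1/q)>N$. We conclude by Theorem \ref{comp}.

2) We define $\psi$ and a sequence $(x_k)$ inductively by $\psi(0)=0$,
$x_1=0$, $x_2=2$ and
\[
\psi'(x)=k!\,x\ \text{ on }(x_k,x_{k+1})\quad(k\geq1),\qquad
x_{k+1}=\psi(x_k)^2\quad(k\geq2).
\]
Then $\psi$ is an Orlicz function with $\psi(x)\geq x^2/2$. Thus
$x_{k+1}\geq2x_k$ and $x_{k+1}/x_k\to\infty$. Integrating $\psi'$ gives
\begin{equation}\label{quad}
\psi(x)\leq\tfrac12k!\,x^2\ \text{ if }x\leq x_{k+1},\qquad
\psi(x)\geq\tfrac38k!\,x^2\ \text{ if }x\geq2x_k.
\end{equation}
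It follows that $2k\psi(x_k)\leq\psi(2x_k)\leq6k\psi(x_k)$ for $k\geq2$; for
the first inequality, note that $\psi(2x_k)\geq\frac32k!\,x_k^2$. We apply
Proposition \ref{symbols} with $\eta_k^{d-1}=1/\psi(x_k)$ and $D_k=1/k$,
$k\geq2$.

For $A\geq2$ we have $\psi(Ax_k)\geq Ak\psi(x_k)$. Taking $t=x_k$, we obtain
$\sum_{h_i\leq\eta_k}\theta_i(A)\geq A/C-C$ for every $k$. For large $A$, the
remainders of the series $\Theta_\mu(A)$ therefore do not tend to $0$. So the
series diverges, and $C_\phi$ is not compact.

By Proposition \ref{symbols} (1), it remains to prove that, for every $B>1$,
\begin{equation}\label{goal}
P(h)\,\frac{\psi(Bu)}{\psi(u)}\longrightarrow0\quad\text{as }h\to0,
\qquad\text{where }u=\psi^{-1}(h^{-d}).
\end{equation}
Clearly $P(h)\to0$. If $[u/2,Bu]$ contains no $x_j$, then
$\psi(Bu)/\psi(u)\leq2B^2$ by \eqref{quad}, which settles this case.
Otherwise $x_j/B\leq u\leq2x_j$ for some $j$, which tends to infinity as
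$h\to0$, and \eqref{quad} gives $\psi(Bu)/\psi(u)\leq2jB^2$ for large $j$.
Since $d>2$, we also have, for large $j$,
\[
h^{-d}\geq\frac{x_j^2}{2B^2}>x_j=\psi(x_{j-1})^2\geq\eta_{j-1}^{-d}.
\]
So $\eta_k\leq h$ forces $k\geq j$, and $P(h)\leq j^{-1}(\eta_j/h)^{1/4}$.
Finally $h^{-d}\leq\psi(2x_j)\leq6j\eta_j^{1-d}$, that is
$(\eta_j/h)^d\leq6j\eta_j$. The expression in \eqref{goal} is thus at most
$2B^2(6j\eta_j)^{1/(4d)}$. This tends to $0$, because $\psi(x_j)\geq(j-1)!$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} S. Charpentier, \emph{Composition operators on weighted
Bergman-Orlicz spaces on the ball}, arXiv:1006.5225.

\bibitem{Ch2} S. Charpentier, \emph{Small Bergman-Orlicz and Hardy-Orlicz
spaces, and their composition operators}, arXiv:1610.06775.

\bibitem{CS} S. Charpentier and B. Sehba, \emph{Carleson measure theorems for
large Hardy-Orlicz and Bergman-Orlicz spaces}, J. Funct. Spaces Appl. (2012).

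\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza,
\emph{Compact composition operators on Bergman-Orlicz spaces},
arXiv:0910.5368.

\bibitem{LQR} D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza,
\emph{Infinitesimal Carleson property for weighted measures induced by
analytic self-maps of the unit disk}, arXiv:1206.1178.

\bibitem{Lu} D. H. Luecking, \emph{Embedding theorems for spaces of analytic
functions via Khinchine's inequality}, Michigan Math. J. 40 (1993), 333--358.

\bibitem{Ru} W. Rudin, \emph{Function theory in the unit ball of
$\mathbb{C}^n$}, Springer, 1980.

\bibitem{Ru2} W. Rudin, \emph{New constructions of functions holomorphic in
the unit ball of $\mathbb{C}^n$}, CBMS Regional Conference Series 63, Amer.
Math. Soc., 1986.

\bibitem{Se1} B. F. Sehba, \emph{$\Phi$-Carleson measures and multipliers
between Bergman-Orlicz spaces of the unit ball of $\mathbb{C}^n$},
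arXiv:1508.06869.

\bibitem{Se2} B. F. Sehba, \emph{Carleson embeddings with loss for
Bergman-Orlicz spaces of the unit ball}, arXiv:2004.01437.

\bibitem{Sh} I. V. Shragin, \emph{Conditions for the embedding of classes of
sequences and their consequences}, Mat. Zametki 20 (1976), 681--692.

\bibitem{Zhu} K. Zhu, \emph{Spaces of holomorphic functions in the unit ball},
Graduate Texts in Mathematics 226, Springer, 2005.

\end{thebibliography}

\end{document}
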